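# A short proof of the tame–wild classification of Jacobian algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Labardini-Fragoso and Schröer proved that, with a short list of exceptions, the Jacobian algebra of a non-degenerate quiver with potential is tame exactly when the quiver has finite mutation type. We give a short proof of their theorem, including all exceptional cases. It needs no classification of potentials, skewed-gentle algebras or Galois coverings. One lemma on trivalent graphs replaces the case-by-case construction of triangulations.

## 1. The theorem

We work over $\mathbb C$. Quivers are finite and have no loops, and paths are composed from right to left. An *algebra* $\Lambda$ is a quotient of a completed path algebra, with arrow ideal $\mathfrak m$. Modules are finite-dimensional, so they are nilpotent representations.

The algebra $\Lambda$ is *tame* if its indecomposables of each dimension lie in finitely many families given by matrices over $\mathbb C[t]$. It is *wild* if there is a $\Lambda$-$\mathbb C\langle X,Y\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and non-isomorphism.

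Write $\mathcal P(Q,S)$ for the Jacobian algebra of a potential $S$ on $Q$. A 2-acyclic quiver $Q$ is *Jacobi-tame* (resp. *Jacobi-wild*) if $\mathcal P(Q,S)$ is tame (resp. wild) for every non-degenerate $S$. Otherwise it is *Jacobi-irregular*. The exceptional quivers are the following.

- $K_m$ has two vertices and $m$ parallel arrows.
- $X_7$ consists of three *blades* $o\xrightarrow{\gamma_i}r_i\overset{\alpha_i,\alpha_i'}{\rightrightarrows}s_i\xrightarrow{\beta_i}o$ with a common vertex $o$. Deleting $r_3$ gives $X_6$.
- $T_2$ has arrows $\alpha_1,\alpha_2\colon1\to2$, $\ \gamma_1\colon2\to3$, $\ \gamma_2\colon2\to4$, $\ \beta_1\colon3\to1$, $\ \beta_2\colon4\to1$ and $\delta\colon3\to4$. Contracting $\delta$ gives $T_1$.

**Theorem** ([GLS, Theorem 1.2]). *Let $Q$ be a connected 2-acyclic quiver. If $Q$ is not mutation equivalent to $T_1$, $T_2$, $X_6$, $X_7$ or $K_m$ with $m\ge3$, then:*

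*(i) $Q$ is Jacobi-tame if and only if it has finite mutation type;*

*(ii) $Q$ is Jacobi-wild if and only if it has infinite mutation type.*

*In the exceptional cases:*

*(iii) quivers mutation equivalent to $X_6$, $X_7$ or $K_m$ with $m\ge3$ are Jacobi-wild;*

*(iv) quivers mutation equivalent to $T_1$ or $T_2$ are Jacobi-irregular.*

Connectedness is implicit in [GLS]; in general one works component by component. We also reprove the mutation invariance of representation type [GLS, Theorem 1.1]. The uniqueness theorem for potentials in [GLS] is a separate result, which we neither use nor reprove.

### Previous work and what is new

To my knowledge, the only previous proof is that of [GLS], completed in the tubular cases by Geiß and González-Silva [GG]. Later work such as [HY] quotes it. We keep its outline: mutation invariance, the classification of mutation-finite quivers, and degeneration. The new contribution is a simpler argument for each of the main steps.

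| Step | In [GLS] and [GG] | Here |
|---|---|---|
| Mutation invariance | Mutation of bimodules over localized polynomial rings | Linear algebra preserves fields of definition (§3) |
| Surfaces | Induction from ten base cases, further special triangulations, skewed-gentle algebras | Flip until the dual graph is simple, then use weights 3 and 4 (§4) |
| Four tubular classes | Classification of potentials, iterated tubular Galois coverings | One reduction to canonical algebras (§5) |
| Wild exceptions | Uniqueness of the potential on $X_6$, three Galois coverings, Unger's list | Two explicit subspace configurations (§6) |

Several ideas have antecedents. Scavia [S] characterizes representation type by fields of definition, and Lemma 1 is an elementary variant. Triangulations without double arrows, or without punctures of small valency, occur in [GLS] and [L]. Erdmann and Skowroński [ES] degenerate surface algebras to biserial ones by rescaling arrows. The passage between squids and canonical algebras is in [BKL]. The potentials on $T_1$ and $T_2$ are those of [GLS], where the treatment of $T_1$ relies on work of Geuenich. Our construction for $T_1$ is inspired by wild local algebras [R2] and invariant subspaces of nilpotent operators [RS].

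## 2. Results used

We quote only the following results, all of which also underlie the earlier proof.

**(A) Drozd's theorem** [D]. A finite-dimensional algebra that is not tame is wild.

**(B) Degeneration** ([G]; [CB, Theorem B]). Let $A$ be a finite-dimensional algebra, let $f_1,\dots,f_r\colon\mathbb C\to A$ be polynomial maps, and put $A_t=A/(f_1(t),\dots,f_r(t))$. If $A_0$ is tame and $A_t\cong A_1$ for all $t\neq0$, then $A_1$ is tame.

**(C) Classical algebras** [R1, BR].

- The path algebra of a connected acyclic quiver is tame if the quiver is Dynkin or Euclidean, and wild otherwise.
- *String algebras* are tame. These are the finite-dimensional algebras with monomial relations in which each vertex has at most two incoming and two outgoing arrows, and each arrow has non-zero product with at most one arrow on each side.
- *Canonical algebras* of types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ are tame [R1, Chapter 5]. A canonical algebra of type $(p_1,\dots,p_n)$ is presented by two arrows $x,y\colon a\to b$ and $n$ internally disjoint paths from $a$ to $b$, of lengths $p_i$. The relations set the $i$th path equal to $x-\lambda_iy$, for distinct scalars $\lambda_i$.

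**(D) Mutation** [DWZ, §§4, 5, 7, 10]. Potentials are taken up to rotation of cycles. Let $k$ be a vertex on no 2-cycle. *Premutation* at $k$ adds an arrow $[\beta\alpha]$ for each path $\beta\alpha$ through $k$, and replaces each arrow $\alpha$ at $k$ by a reversed arrow $\alpha^*$. The new potential is
$$[S]+\sum[\beta\alpha]\alpha^*\beta^*,$$
where $[S]$ is $S$ with each passage through $k$ bracketed.

The *mutation* $\mu_k(Q,S)$ is obtained by then changing variables and deleting a *trivial summand* $\sum u_jv_j$, together with its arrows $u_j,v_j$, which occur nowhere else. The number of 2-cycles deleted between two vertices is the rank of the corresponding quadratic part of the potential. The deletion does not change the Jacobian algebra, and may be postponed while we mutate away from the deleted arrows.

Mutation is an involution up to change of variables. A potential is *non-degenerate* if no sequence of mutations produces a 2-cycle; the quivers then change by ordinary quiver mutation. Every 2-acyclic quiver has a non-degenerate potential.

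A module $M$ has a mutation $\mu_kM$, built from kernels, images, quotients and choices of complements. On the premutated quiver, the spaces and arrows away from $k$ are unchanged, $[\beta\alpha]$ acts as $\beta\alpha$, and
$$M_k\xrightarrow{(\beta)}\bigoplus_{\beta\colon k\to j}M_j\xrightarrow{(\beta^*)}(\mu_kM)_k\tag{1}$$
is exact. Mutation gives a bijection between the isomorphism classes of indecomposables other than the simple module at $k$. Its inverse is again given by mutation ([DWZ, proof of Theorem 10.13]; see also [BIRS, Theorem 7.1]).

**(E) Finite mutation type** [FST, FeST]. An ideal triangulation $\tau$ of a connected marked surface has a quiver $Q(\tau)$, whose vertices are the arcs. Flips induce mutations, and any two triangulations of the surface are related by flips. Discs with at most two punctures and unpunctured annuli give mutation classes of Dynkin or Euclidean quivers. The two surfaces of genus one with a single marked point give $T_1$ and $T_2$.

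For $p_i\ge2$, let $Q(p_1,\dots,p_n)$ consist of two arrows $x,y\colon a\to b$, paths $b\xrightarrow{\alpha_i}c_i\xrightarrow{\beta_i}a$ for $1\le i\le n$, and at each $c_i$ a tail of $p_i-2$ arrows directed towards $c_i$. A connected quiver of finite mutation type is mutation equivalent to some $Q(\tau)$, to a Dynkin or Euclidean quiver, to $K_m$, $X_6$ or $X_7$, or to one of
$$E_6^{(1,1)}=Q(3,3,3),\qquad E_7^{(1,1)}=Q(2,4,4),\qquad E_8^{(1,1)}=Q(2,3,6).$$

## 3. General tools

A module is *defined over* a subfield $L\subseteq\mathbb C$ if, in some basis, the vertex idempotents and the arrows act by matrices over $L$. For a subfield $F$ and $z\in\mathbb C$, let $F_z$ be the algebraic closure of $F(z)$ in $\mathbb C$.

Call a class of modules *small* if there is a countable field $F$ such that every member is defined over some $F_z$, where $z$ may depend on the member. Three operations preserve smallness.

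- **Countable unions.** Take the compositum of the fields $F$.
- **Direct summands.** An indecomposable over the algebraically closed field $F_z$ has a local endomorphism ring with residue field $F_z$. It therefore stays indecomposable over $\mathbb C$. Now apply Krull–Schmidt.
- **Linear constructions.** By this we mean a fixed recipe that builds a representation from $M$ using the action of fixed elements of $\Lambda$, direct sums, kernels, images, intersections, quotients, and choices of complements that do not affect the isomorphism class. Once $F$ contains the countably many coefficients of those elements, the recipe can be carried out over $F_z$.

**Lemma 1.** *An algebra $\Lambda$ is tame if and only if its indecomposables form a small class, and this holds if and only if $\Lambda$ is not wild.*

*Proof.* If $\Lambda$ is tame, let $F$ be generated by the coefficients of its countably many one-parameter families. This shows that the indecomposables form a small class.

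Suppose $\Lambda$ is wild. The one-dimensional $\mathbb C\langle X,Y\rangle$-modules give pairwise non-isomorphic indecomposables $M_w$, $w\in\mathbb C^2$, whose matrices are polynomial in $w$. Suppose they form a small class, and enlarge $F$ to contain the coefficients of these polynomials. Choose $w_1,w_2$ algebraically independent over $F$, and let $M_w$ be defined over $F_z$. One of the $w_i$ is transcendental over $F_z$, so some automorphism $\sigma$ of $\mathbb C$ fixes $F_z$ pointwise and moves $w$. Applying $\sigma$ to matrix entries gives $M_{\sigma w}\cong M_w$, a contradiction.

Finally, a module of dimension $d$ is killed by $\mathfrak m^d$. So if $\Lambda$ is not tame, some truncation $\Lambda/\mathfrak m^N$ is not tame. It is wild by (A), and hence so is $\Lambda$. ∎

**Corollary 2.** *Mutation preserves representation type.*

*Proof.* By (D), all indecomposables but one on either side arise from indecomposables on the other side by a linear construction. So smallness is preserved, as is finiteness of the number of indecomposables. ∎

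**Lemma 3.** *Give the arrows positive integer weights. Suppose $S=S_0+S'$, where all cycles in $S_0$ have weight $w$ and all cycles in $S'$ have larger weight; $S_0=0$ is allowed. If $\mathcal P(Q,S_0)$ is tame, so is $\mathcal P(Q,S)$.*

*Proof.* Obtain $S_t$ from $S$ by multiplying each cycle of weight $w+j$ by $t^j$. For $t\ne0$, the rescaling $\alpha\mapsto t^{\operatorname{weight}(\alpha)}\alpha$ takes $S$ to $t^wS_t$. Apply (B) to $\mathbb CQ/\mathfrak m^N$ and the cyclic derivatives of $S_t$. It shows that every truncation of $\mathcal P(Q,S)$ is tame. ∎

## 4. Surfaces

The *dual graph* $G$ of a triangulation has a vertex for each triangle, an edge for each arc, and a dangling half-edge for each boundary segment. It is connected, and three half-edges meet at each vertex.

An edge with distinct ends $u,v$ can be flipped. The flip replaces $u,v$ by two adjacent *new* vertices. Each new vertex receives one of the two other half-edges of $u$ and one of the two other half-edges of $v$. We never need to know which.

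**Lemma 4.** *If there are at least four triangles, flips can make $G$ simple, that is, free of loops and parallel edges.*

*Proof.* Choose a triangulation with the fewest loops in $G$ and, subject to this, the fewest pairs of parallel edges.

If there is a loop at $u$, flip the other edge at $u$. This separates the two halves of the loop, and neither new vertex has a loop. By minimality, $G$ therefore has no loops.

Suppose two edges join $u$ and $u'$. By connectedness one of these vertices, say $u$, has a further neighbour $v$.

*Case 1: $v$ is not adjacent to $u'$.* Flip $uv$. Each new vertex is joined to $u'$ and to the other new vertex. Its third half-edge dangles or leads to a vertex outside $\{u,u',v\}$. So the new vertices carry no loops or parallel edges. We have lost a parallel pair and gained none, contradicting minimality.

*Case 2: $v$ is adjacent to $u'$.* All half-edges at $u$ and $u'$ are now accounted for. Since $G$ has at least four vertices, the third edge at $v$ leads to a fourth vertex $w$. Flip $vw$. One new vertex is joined to $u$ and the other to $u'$. The half-edges they inherit from $w$ dangle or lead outside $\{u,u',v,w\}$. Again the new vertices carry no loops or parallel edges, so the triangulation is still minimal. It is now in Case 1. ∎

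**Proposition 5.** *For a surface other than the sphere with four punctures and the two surfaces of genus one with one marked point, $Q(\tau)$ is Jacobi-tame.*

*Proof.* Let the surface have genus $g$, $h$ boundary components, $q$ punctures and $s\ge h$ marked boundary points. By Euler's formula, the number of triangles is
$$f=4g+2h+2q+s-4.\tag{2}$$
If $f\le3$, the surface is a disc with at most two punctures, an unpunctured annulus, or one of the excluded surfaces of genus one. (Spheres with fewer than four punctures are not admitted as marked surfaces.) These cases follow from (C), (E) and Corollary 2.

Let $f\ge4$. By Lemma 4 and Corollary 2, we may assume that $G$ is simple. Then $Q=Q(\tau)$ has exactly one arrow for each corner of a triangle between two arcs, and no parallel arrows. Each triangle bounded by three arcs gives an *inner* 3-cycle. Distinct inner cycles share no arrow.

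Let $S$ be non-degenerate. Every inner cycle has non-zero coefficient in $S$, since otherwise mutation at one of its vertices would leave a 2-cycle.

*Claim: each inner cycle has an arrow lying on no other 3-cycle.*

A 3-cycle of $Q$ visits three pairwise adjacent edges of $G$. If they have a common vertex, the cycle is inner. Otherwise they form a 3-cycle in $G$, and the three arrows lie in three different triangles. Consecutive arrows in different triangles turn about the same end of their common arc. So a non-inner 3-cycle is the full cycle around a puncture.

Suppose all three arrows in a triangle $u$ lie on non-inner 3-cycles. Then the corners of $u$ are three distinct punctures, and the three neighbours of $u$ in $G$ are pairwise adjacent. Hence $G$ is the complete graph on four vertices, so $f=4$ and $h=s=0$. Since $q\ge3$, formula (2) gives $g=0$ and $q=4$. This surface was excluded, which proves the claim.

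Choose one such arrow in each inner cycle and give it weight 3. Give all other arrows weight 4. Inner cycles have weight 11, other 3-cycles have weight 12, and longer cycles have weight at least 12. By Lemma 3, we may discard all terms of $S$ except the inner cycles.

The relations now say exactly that the product of two consecutive arrows in the same triangle is zero. An arc lies in two triangles, and each supplies at most one incoming and one outgoing arrow at that arc. So every truncation of the Jacobian algebra is a string algebra, and is tame. ∎

Triangulate the sphere with four punctures by two disjoint self-folded triangles and two arcs across the annulus between them. The resulting quiver is $Q(2,2,2,2)$, so the next section covers this surface.

## 5. The four tubular classes

**Proposition 6.** *The quivers $Q(2,2,2,2)$, $Q(3,3,3)$, $Q(2,4,4)$ and $Q(2,3,6)$ are Jacobi-tame.*

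*Proof.* We mutate each module into a module over a canonical algebra. The sequence of mutations depends on the module, which is harmless because smallness survives countable unions.

**Step 1: the potential.** The cubic part of a non-degenerate potential is $\sum_i\ell_i\beta_i\alpha_i$, with $\ell_i\in\mathbb Cx+\mathbb Cy$. For $i\neq j$, premutating at $c_i$ and $c_j$ gives the quadratic part $\ell_i[\beta_i\alpha_i]+\ell_j[\beta_j\alpha_j]$. This must have rank two, so the $\ell_i$ are pairwise independent. By Lemma 3 with all weights 1, and a linear change of arrows, it suffices to treat
$$S=\sum_i(x-\lambda_iy)\beta_i\alpha_i,\qquad\lambda_i\text{ distinct}.$$

**Step 2: mutation along the double arrow.** Premutation at $a$ gives
$$\sum_i\big([x\beta_i]-\lambda_i[y\beta_i]\big)\big(\alpha_i+\beta_i^*x^*\big)+\sum_i(y^*+\lambda_ix^*)[y\beta_i]\beta_i^*.$$
Taking the factors in the first sum as new arrows makes that sum a trivial summand. So $\mu_a(Q,S)$ is again $(Q,S)$, with $a,b$ interchanged and with $(y^*,-x^*)$ in place of $(x,y)$. We can therefore repeat this mutation indefinitely.

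For a module $M$, consider the finitely generated $\mathbb C[t]$-module
$$Z(M)=\ker\big(x-ty\colon M_a[t]\to M_b[t]\big).$$
By (1), a polynomial $w\in M_b[t]$ is killed by $y^*+tx^*$ exactly when $(tw,w)=(xv,yv)$ for some $v\in M_a[t]$. Therefore
$$Z(\mu_aM)=y\,Z(M).$$
If $0\ne v\in Z(M)$, then $y$ kills the leading coefficient of $v$, so $\deg yv<\deg v$. Each repetition thus lowers the degrees of a set of generators. After finitely many repetitions we reach a module $M$ with $Z(M)=0$.

For this module and any $m\in M_b$, put
$$v(t)=\sum_i\Big(\prod_{j\ne i}(t-\lambda_j)\Big)\beta_i\alpha_im.$$
The relations $x\beta_i=\lambda_iy\beta_i$ and $\sum_i\beta_i\alpha_i=0$ give
$$(x-ty)v=-\prod_j(t-\lambda_j)\cdot y\sum_i\beta_i\alpha_im=0.$$
Hence $v=0$. Setting $t=\lambda_i$ shows that every $\beta_i\alpha_i$ acts as zero on $M$.

**Step 3: mutation along the tails.** Fix $i$ and drop it from the notation. Put $c^0=b$ and $c^1=c$, and let the tail be $c^{p-1}\to\dots\to c^2\xrightarrow{\delta}c^1$. Premutation at $c^1$ replaces the term $\ell\beta\alpha$ by
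$$[\beta\alpha]\,(\ell+\alpha^*\beta^*)+\beta^*[\beta\delta]\delta^*.$$
The last term is absent if $p=2$. Otherwise it has the same form as $\ell\beta\alpha$, one step further along the tail. Premutating at $c^1,\dots,c^{p-1}$ in turn therefore replaces $\ell\beta\alpha$ by
$$\sum_{j=1}^{p-1}\eta_j(w_{j-1}+u_jw_j).$$
Here $\eta_j\colon c^{j-1}\to a$, $\ u_j\colon c^j\to c^{j-1}$ and $w_j\colon a\to c^j$ are arrows for $j\geq1$, with $\eta_1=[\beta\alpha]$, and $w_0=\ell$. Among the relations are
$$w_{j-1}=-u_jw_j\quad(1\le j\le p-1),\qquad\eta_{j+1}=-\eta_ju_j\quad(1\le j\le p-2).$$

Apply these mutations, for every $i$, to the module from Step 2. Each $\eta_1$ acts as zero, so all $\eta_j$ do. Eliminating $w_1,\dots,w_{p-2}$ leaves, for each $i$, the relation
$$x-\lambda y=\pm u_1\cdots u_{p-1}w_{p-1}.$$
After absorbing signs into arrows, we have a module over the canonical algebra $C$ of type $(p_1,\dots,p_n)$ with parameters $\lambda_i$.

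**Conclusion.** Under these mutations, an indecomposable either becomes simple at some stage or ends as an indecomposable $C$-module. So every indecomposable $\mathcal P(Q,S)$-module arises, by one of countably many sequences of mutations, from a simple module or an indecomposable $C$-module. Since $C$ is tame, these form a small class. Apply Lemma 1. ∎

## 6. The wild exceptions

Let $\Gamma$ be a star-shaped quiver, directed towards its centre, that is neither Dynkin nor Euclidean. A *flag system* is a representation of $\Gamma$ with injective maps, that is, a vector space with one chain of subspaces for each arm.

**Lemma 7.** *Let $\Phi$ be a linear construction from $\Lambda$-modules to representations of $\Gamma$ that commutes with direct sums. If every flag system is a summand of some $\Phi(M)$, then $\Lambda$ is wild.*

*Proof.* By Krull–Schmidt, each indecomposable flag system is a summand of $\Phi(M)$ for some indecomposable $M$. Only finitely many indecomposable representations of $\Gamma$ are not flag systems: decompose an arm together with the centre into interval modules, and note that intervals missing the centre split off. So if $\Lambda$ were tame, the indecomposables of $\Gamma$ would form a small class. This contradicts (C) and Lemma 1. ∎

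**Proposition 8.** *Every potential on $X_6$ or $X_7$ has a wild Jacobian algebra.*

*Proof.* All cycles have length divisible by 3. After changing bases in the double arrows, the potential is $\sum_i\kappa_i\beta_i\alpha_i'\gamma_i$, with $\kappa_i\in\mathbb C$, plus cycles of length at least 6.

Take a vector space $V$ with a subspace $U$ and two chains $A_i\subseteq B_i\subseteq C_i\subseteq D_i$ for $i=1,2$. These are the flag systems of the wild star whose arms have 1, 4 and 4 vertices. Put $M_o=V$, $M_{r_3}=0$ and $M_{s_3}=U$, and let $\beta_3$ be the inclusion. For $i=1,2$, put $\alpha_i'=0$ and define
$$V\xrightarrow{\ \gamma_i\ }A_i\oplus V/C_i\xrightarrow{\ \alpha_i\ }B_i\oplus V/D_i\xrightarrow{\ \beta_i\ }V$$
by $\gamma_i(v)=(0,\bar v)$, $\ \alpha_i(a,\bar v)=(a,\bar v)$ and $\beta_i(b,\bar v)=b$.

Since $\gamma_i\beta_i=0$ and $\alpha_i'=0$, the derivatives of the cubic part vanish. Since $\beta_i\alpha_i\gamma_i=0$, a complete turn around a blade from $o$ to $o$ acts as zero. Every path of length 5 contains such a turn, so the derivatives of the longer cycles vanish too. Thus $M$ is a module.

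For an arbitrary module, let $\Phi$ be the space at $o$ with the subspace $\operatorname{im}\beta_3$ and the two chains
$$\operatorname{im}\beta_i\alpha_i\subseteq\operatorname{im}\beta_i\subseteq\operatorname{im}\beta_i+\ker\gamma_i\subseteq\operatorname{im}\beta_i+\ker\alpha_i\gamma_i.$$
Applied to $M$, this recovers the given flag system. Apply Lemma 7. ∎

On $T_2$, and on $T_1$ with $\delta$ read as a trivial path, put
$$W_0=\alpha_1\beta_1\gamma_1+\alpha_2\beta_2\gamma_2,\qquad W_1=\alpha_1\beta_1\gamma_1+\alpha_1\beta_2\gamma_2+\alpha_2\beta_2\delta\gamma_1.$$

**Proposition 9.** *On both $T_1$ and $T_2$, the potentials $W_0$ and $W_1$ are non-degenerate. The Jacobian algebra of $W_0$ is tame, and that of $W_1$ is wild.*

*Proof.* On $T_1$, put $x=\alpha_2+\beta_1+\gamma_2$ and $y=\alpha_1+\beta_2+\gamma_1$. Then $W_1=xy^2$ up to rotation of cycles.

**Non-degeneracy.** Write $c_{ij}=[\alpha_i\beta_j]$. Premutation at 1 turns $W_0$ and $W_1$, respectively, into
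$$c_{11}(\gamma_1+\beta_1^*\alpha_1^*)+c_{22}(\gamma_2+\beta_2^*\alpha_2^*)+\big\{\alpha_2^*c_{21}\beta_1^*+\alpha_1^*c_{12}\beta_2^*\big\},$$
$$(c_{11}+c_{22}\delta)(\gamma_1+\beta_1^*\alpha_1^*)+c_{12}(\gamma_2+\beta_2^*\alpha_1^*)+\big\{\alpha_2^*c_{21}\beta_1^*+\alpha_2^*c_{22}\beta_2^*-\alpha_1^*c_{22}\delta\beta_1^*\big\}.$$
On $T_2$, premutation at 3 turns them into
$$[\beta_1\gamma_1]\,(\alpha_1+\gamma_1^*\beta_1^*)+\big\{\gamma_2\alpha_2\beta_2+[\delta\gamma_1]\gamma_1^*\delta^*\big\},$$
$$([\beta_1\gamma_1]+\beta_2\gamma_2)(\alpha_1+\gamma_1^*\beta_1^*)+\big\{[\delta\gamma_1]\alpha_2\beta_2+[\delta\gamma_1]\gamma_1^*\delta^*-\gamma_2\gamma_1^*\beta_1^*\beta_2\big\}.$$

In each line, the part before the braces becomes a trivial summand when its factors are taken as new arrows. What remains is the original quiver with potential, after renaming arrows and, for $W_1$, changing one sign. The roles of the vertices $(1,2,3,4)$ are played by $(2,1,3,4)$ after $\mu_1$, and by $(2,4,1,3)$ after $\mu_3$.

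In particular, the mutated vertex takes the role of 2 or 4, respectively. Since mutation is an involution, $\mu_2$ and $\mu_4$ also reproduce the original quiver with potential. On $T_1$, the computation at 1 suffices by rotational symmetry. Hence no sequence of mutations produces a 2-cycle.

**Tameness.** The relations of $W_0$ are $\alpha_i\beta_i=\beta_i\gamma_i=\gamma_i\alpha_i=0$ for $i=1,2$. On either quiver, all truncations are string algebras.

**Wildness on $T_1$.** A $\mathcal P(T_1,W_1)$-module is a $\mathbb Z/3$-graded space with nilpotent operators $x,y$ of degree one such that
$$y^2=0,\qquad xy+yx=0.$$
Let $\Phi(M)$ be the total space of $M$ with the five subspaces
$$y(\operatorname{im}x^j\cap\ker x^{j+1}),\qquad 0\le j\le4.$$

Given a space $V$ with subspaces $V_0,\dots,V_4$, put
$$M=\bigoplus_{i=0}^4\ \bigoplus_{d=-i}^{i}V_i^{(d)}\ \oplus\ \bigoplus_{d=-4}^{0}V^{(d)}.$$
Here $V_i^{(d)}$ is a copy of $V_i$ in degree $d$, and $V^{(d)}$ is a copy of $V$ in degree $d+1$. In each of the six strings, let $x$ map each copy identically to the next and kill the last. Let $y\colon V_i^{(d)}\to V^{(d)}$ be $(-1)^d$ times the inclusion for $d\le0$, and let $y$ kill all other summands. Then $y^2=xy+yx=0$.

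In the string of $V_i$, the image of $x^j$ consists of the copies with $d\ge j-i$, and the kernel of $x^{j+1}$ consists of those with $d\ge i-j$. Their intersection is given by $d\ge|i-j|$. Of these copies, $y$ kills all except the one with $i=j$ and $d=0$. So the $j$th subspace of $\Phi(M)$ is $V_j\subseteq V^{(0)}$.

Hence $(V;V_0,\dots,V_4)$ is a summand of $\Phi(M)$. The five-subspace quiver is wild, so Lemma 7 applies.

**Wildness on $T_2$.** Regard a $\mathcal P(T_1,W_1)$-module as a representation of $T_2$ with $\delta$ the identity. The only additional relation is $\partial_\delta W_1=\gamma_1\alpha_2\beta_2=0$. It holds because $yxy=-xy^2=0$. Indecomposables stay indecomposable, and contracting $\delta$ recovers them by a linear construction. By Lemma 1, tameness of $\mathcal P(T_2,W_1)$ would therefore imply tameness of $\mathcal P(T_1,W_1)$. So $\mathcal P(T_2,W_1)$ is wild. ∎

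## 7. Proof of the Theorem

By Corollary 2, we may replace $Q$ by any quiver in its mutation class.

On a fixed vertex set, only finitely many quivers have all arrow multiplicities at most two. So a quiver of infinite mutation type can be mutated to one with three parallel arrows. Every Jacobian algebra of such a 2-acyclic quiver has the wild algebra $\mathbb CK_3$ as a quotient. Thus quivers of infinite mutation type are Jacobi-wild, and so is $K_m$ for $m\ge3$.

Proposition 8 completes (iii), and Proposition 9 gives (iv).

By (E), every other connected quiver of finite mutation type is mutation equivalent to a Dynkin or Euclidean quiver, or is covered by Proposition 5 or 6. It is therefore Jacobi-tame. Non-degenerate potentials exist, and no algebra is both tame and wild, so (i) and (ii) follow. ∎
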